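\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ho}{\mathcal H^1}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Co}{\mathcal C}
\newcommand{\Rm}{\mathcal R}
\newcommand{\e}{\mathbf e}

\title{Full regularity for the optimal $p$-compliance problem\\ in dimension three, for $p$ close to $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that there is $p_0>2$ such that, for $2<p<p_0$, every minimizer of the length-penalized $p$-compliance in a bounded open subset of $\R^3$ is a finite tree. Inside the domain its edges are $C^{1,\alpha}$ up to and including their ends, and they branch only in threes, at $120^\circ$. This proves a conjecture of Bulanyi in that range. The main tool is a monotonicity formula with the critical scaling for $p$-harmonic functions vanishing on an arbitrary continuum. It also gives a Beurling estimate in $\R^3$ with the sharp exponent $1-2/p$.
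\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be open and bounded, let $p>2$, and let $f\in L^q(\Omega)$ with
\begin{equation}\label{q}
q>\frac{3p}{3p-2}.
\end{equation}
The $p$-compliance of a closed set $\Sigma\subset\overline\Omega$ is
\[
\Co(\Sigma)=\max\Big\{\int fu\,dx-\frac1p\int|\nabla u|^p\,dx:\ u\in W^{1,p}_0(\Omega\setminus\Sigma)\Big\}.
\]
The maximizer $u_\Sigma$ solves $-\Delta_pu_\Sigma=f$ in $\Omega\setminus\Sigma$, and $\Co(\Sigma)=\frac1{p'}\int|\nabla u_\Sigma|^p$. We extend $u_\Sigma$ and $f$ by zero. Let $\mathcal K(\Omega)$ be the family of closed connected proper subsets of $\overline\Omega$.

\begin{problem}\label{P}
For a given $\lambda>0$, minimize $\Co(\Sigma)+\lambda\Ho(\Sigma)$ over $\Sigma\in\mathcal K(\Omega)$.
\end{problem}

The problem makes sense in $\R^N$ for $p>N-1$, and its constrained version goes back to \cite{BS}. For $N=p=2$, Chambolle, Lamboley, Lemenant and Stepanov \cite{CLLS} proved that a minimizer consists locally of finitely many curves, with triple junctions at $120^\circ$. They left open the regularity up to the ends of these curves. Regularity at $\Ho$-a.e.\ point was then obtained by Bulanyi and Lemenant \cite{BL} for $N=2$, and by Bulanyi \cite{B} for all $N$ and $p>N-1$; for $N=3$ his assumption on $f$ is \eqref{q}. In \cite{B} he conjectures that every minimizer is a finite union of $C^{1,\alpha}$ curves. He also identifies the obstacle: the monotonicity formula of Bonnet's type \cite{Bon} used in \cite{CLLS} has the wrong exponent as soon as $p\ne2$. For the related average distance problem, finiteness of the branching in all dimensions was proved recently \cite{OKK,O}.

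We prove the conjecture for $N=3$ and $p$ close to $2$. A \emph{finite tree} is a connected union of finitely many arcs which meet only at their ends and form no loop.

\begin{theorem}\label{main}
There is an absolute constant $p_0>2$ with the following property. Let $2<p<p_0$, assume \eqref{q}, and let $\Sigma$ be a solution to Problem~\ref{P} with more than one point.
\begin{itemize}
\item[(i)] $\Sigma$ is a finite tree.
\item[(ii)] There is $\alpha\in(0,1)$ such that, near each $x\in\Sigma\cap\Omega$, the set $\Sigma$ is an arc passing through $x$, or three arcs issuing from $x$ at angles of $120^\circ$, or an arc ending at $x$. Parametrized by arclength, these arcs are $C^{1,\alpha}$ up to and including $x$.
\item[(iii)] In the last case, $r^{-1+2/p}u_\Sigma(x+r\,\cdot)$ converges in $W^{1,p}_{loc}(\R^3)$, as $r\to0$, to a rotation of $\pm K_*U$. Here $U$ is the function \eqref{U}, and $K_*>0$ depends only on $p$ and $\lambda$.
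\end{itemize}
\end{theorem}

Statement (i) is global and requires no regularity of $\partial\Omega$. We do not compute $p_0$, and we make no claim about the conjecture for $p\ge p_0$ or $N\ge4$.

The proof contains the following spatial, nonlinear version of Beurling's estimate \cite{Beu}.

\begin{theorem}\label{beur}
Let $2<p<p_0$, and let $\Sigma\subset\R^3$ be a closed set which meets $\partial B_r$ for every $r\in(0,1)$. If $u\in W^{1,p}(B_1)$ is $p$-harmonic in $B_1\setminus\Sigma$ and vanishes $p$-q.e.\ on $\Sigma$, then for $0<r\le1/2$
\[
\frac1r\int_{B_r}|\nabla u|^p\,dx+r^{2-p}\sup_{B_r}|u|^p\le M(p)\int_{B_1}|\nabla u|^p\,dx .
\]
\end{theorem}

Akman, Lewis and Vogel \cite{ALV} showed that the positive $p$-harmonic function vanishing on a half-line is homogeneous of degree $1-2/p$. So the exponents in Theorem~\ref{beur} are optimal, and no continuum gives slower decay than a half-line.

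\medskip\noindent\textbf{Comments about the proof.}
For the Laplacian, such extremal properties follow from Baernstein's method \cite{Bae}: one integrates the equation over the superlevel sets of $u$ on each sphere. For the $p$-Laplacian the radial flux $|\nabla u|^{p-2}\partial_ru$ involves the tangential gradient and is not controlled by the rearrangement. (The quasilinear comparison theorem of \cite{BDF} concerns operators without this coupling.) We proceed in three steps.

\emph{Step 1.} We test the equation with a superposition of truncations of $u$, whose levels are read from the rearrangement of $u$ on the current sphere. The weights are chosen so that, on the half-line solution $U$, the test function is a multiple of the derivative of $U$ along the half-line. All first-order errors then cancel exactly. The convex term and the coupling term are of the same order as $p\to2$, and an explicit pointwise inequality shows that the convex one wins. This gives the monotonicity formula, Proposition~\ref{mono}.

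\emph{Step 2.} The formula applies on spheres where $u$ is close to a constant. Since the critical homogeneity $1-2/p$ is small, this holds whenever $u$ fails to decay faster than the critical rate, whatever the shape of $\Sigma$. We obtain Theorem~\ref{beur} and the classification of nonzero blow-up limits. It follows that endpoints cannot accumulate.

\emph{Step 3.} At an endpoint, the monotone quantity agrees to second order with a function of the $J$-integral of fracture mechanics \cite{Rice}, whose value is fixed by minimality. This gives a rate of convergence, and hence regularity up to the endpoint. For the corresponding question about the Mumford--Shah functional, see \cite{AM,DFG}.

\section{Preliminaries}

We write
\[
p=2+\eps,\qquad \gamma=\frac\eps p=1-\frac2p,\qquad \beta=\frac{\eps}{p-1},\qquad \nu=2+\gamma-\frac3q ,
\]
and always assume that $\eps>0$ is below a small absolute constant. Condition \eqref{q} means that $\nu>0$, and it implies $q>6/5$. The letter $C$ denotes absolute constants, and $o(1)$ denotes quantities that tend to $0$ with $\eps$, uniformly in everything else. Constants $M$ and exponents $\alpha>0$ may depend on $p$ and $q$; in statements about a minimizer, they may also depend on it and on the data. All of them may change from line to line.

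Integrals over $S^2$ are taken with respect to the uniform probability measure. We put
\[
\D_u(x,r)=\frac1{4\pi r}\int_{B_r(x)}|\nabla u|^p,\qquad
\B(y,z)=|y|^p-|z|^p-p|z|^\eps z\cdot(y-z).
\]
Recall that $\B(y,z)\ge|z|^\eps|y-z|^2$, and that $\B(y,z)$ is comparable to $(|y|+|z|)^\eps|y-z|^2$. The rescaling
\[
u_r(x)=r^{-\gamma}u(rx),\qquad f_r(x)=r^{2+\gamma}f(rx)
\]
preserves the equation and divides both compliance and length by $r$. Also $\|f_r\|_q=r^\nu\|f\|_q$.

\subsection{Admissible functions and localization}

Since $p>2$, a $W^{1,p}$ function has a continuous trace on almost every sphere with a given center. If $u$ has a zero on $\partial B_r$ for a.e.\ $r\in(1,2)$, then Morrey's inequality on these spheres and the Sobolev--Poincar\'e inequality give
\begin{equation}\label{poinc}
\|u\|_{L^6(B_2)}\le M\|\nabla u\|_{L^p(B_2)}.
\end{equation}

\begin{defn}
The class $\mathcal A(R,A)$ consists of the nonnegative $u\in W^{1,p}(B_R)$ which have a zero on $\partial B_r$ for a.e.\ $r\in(0,R)$ and satisfy, for some $f$ with $\|f\|_q\le A$,
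\begin{equation}\label{eq}
\int|\nabla u|^\eps\nabla u\cdot\nabla\varphi=\int f\varphi
\end{equation}
for all compactly supported $\varphi\in W^{1,p}(B_R)$ with $|\varphi|\le\text{const}\cdot u$.
\end{defn}

If $0\in\Sigma\in\mathcal K(\Omega)$ and $R\le\frac12\operatorname{diam}\Sigma$, then $|u_\Sigma|$ and $u_\Sigma^\pm$ belong to $\mathcal A(R,\|f\|_q)$. Indeed, a sequence in $C_0^\infty(\Omega\setminus\Sigma)$ converging rapidly to $u_\Sigma$ converges uniformly on a.e.\ sphere, so on these spheres the trace vanishes at every point of $\Sigma$. For $0\le\varphi\le c|u_\Sigma|$, one obtains \eqref{eq} by testing the equation of $u_\Sigma$ with $\min(\varphi,cu_\Sigma^\pm)$. In the same way, $|u|\in\mathcal A(1,0)$ in Theorem~\ref{beur}.

The next lemma follows the dual point of view of \cite{CLLS}.

\begin{lemma}\label{loc}
Let $\Sigma$ solve Problem~\ref{P} and let $r\le1$. Suppose that $\Sigma'\in\mathcal K(\Omega)$ meets both $\overline B_r(x)$ and $\R^3\setminus B_{2r}(x)$, and that $\Sigma\setminus\Sigma'\subset\overline B_r(x)$. Then
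\[
\Ho(\Sigma)-\Ho(\Sigma')\le Mr\big(\D_{u_\Sigma}(x,2r)+r^\nu\big).
\]
\end{lemma}

\begin{proof}
Rescale $B_r(x)$ to $B_1$. Let $u'=u_{\Sigma'}$, let $\sigma_\Sigma=|\nabla u_\Sigma|^\eps\nabla u_\Sigma$, and let $\varphi\in C_0^\infty(B_2)$ equal $1$ near $\overline B_1$. Testing the equation of $u_\Sigma$ with $(1-\varphi)u'$ gives
\[
\Co(\Sigma')-\Co(\Sigma)=\int\big(f_r\varphi u'-\sigma_\Sigma\cdot\nabla(\varphi u')\big)-\frac1p\int\B(\nabla u',\nabla u_\Sigma).
\]
The last integrand is nonnegative, and is at least $\frac12|\nabla u'|^p-C|\nabla u_\Sigma|^p$. By \eqref{poinc} and Young's inequality, the right side is at most $M\int_{B_2}|\nabla u_\Sigma|^p+Mr^\nu$. We conclude by minimality.
\end{proof}

\subsection{The crack-tip function}

For $x\ne0$, let $\tau=\tau(x)$ be the positive root of $(p-1)\tau^2+\eps x_3\tau=|x|^2$. Put $z=x+\tau\e_3$ and $\rho=|z|$, so that $\rho^2=p\tau z_3$. Define
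\begin{equation}\label{U}
U=\rho^\beta\tau^{-\beta/p}.
\end{equation}
This function is homogeneous of degree $\gamma$ and vanishes exactly on the half-line spanned by $-\e_3$. For a unit vector $\e$, we write $U_\e$ for its rotation vanishing in the direction $-\e$.

The relation $\rho^2=p\tau z_3$ says that the right side of \eqref{U} is stationary in $\tau$. Hence
\[
\nabla U=\beta U\rho^{-2}z,\qquad \sigma:=|\nabla U|^\eps\nabla U=\beta^{p-1}\tau^{-\gamma}\rho^{-2}z,\qquad \psi:=\frac p\beta\,\partial_3U=\frac U\tau .
\]
For fixed $\tau$, the field $\tau^{-\gamma}\rho^{-2}z$ has divergence $\tau^{-\gamma}\rho^{-2}$. Its derivative in $\tau$ is $-\tau^{-\gamma-1}\rho^{-2}x$, and $x\cdot\nabla\tau=\tau$. Thus $\operatorname{div}\sigma=0$ off the half-line. The same holds for
\[
\hat\sigma:=\frac p\beta\,\partial_3\sigma=\mathsf A\nabla\psi,\qquad\text{where }\ \mathsf A=|\nabla U|^\eps(\mathrm{Id}+\eps\,n\otimes n),\quad n=\frac{\nabla U}{|\nabla U|}.
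\]

On $S^2$ we use the variable $m=(1+x_3)/2$, which is uniformly distributed in $[0,1]$. A prime denotes $d/dm$, and
\[
s=\sqrt{m(1-m)},\qquad Vh(m)=\int_0^mh .
\]
For an axially symmetric field, index $0$ denotes the radial component and index $1$ the component in the direction of increasing $m$. Thus $\nabla U$ has components $\xi^0=(\gamma U,sU')$.

Below, $O(\eps^i)$ denotes smooth functions on $[0,1]$ whose derivatives of each order are $O(\eps^i)$. We have $\tau(0)=1$ and $\tau=1-\eps m+O(\eps^2)$, so $\rho^2=(1-\tau)^2+4\tau m=4m(1+O(\eps))$. It follows that
\begin{equation}\label{asy}
\begin{gathered}
U'=\frac{\beta U}{2m}(1+O(\eps))\ge\frac\eps3,\qquad |\xi^0|=\frac{\beta U}\rho\ge\frac\eps3,\qquad \sigma_0=\gamma\beta^\eps\tau^{-\gamma},\\
n_0=\sqrt m\,(1+O(\eps)),\qquad n_1=\sqrt{1-m}\,(1+O(\eps)),\\
a:=\psi'/U'=1+2m+O(\eps),\qquad a(0)=1 .
\end{gathered}
\end{equation}
Moreover $U$ and $\psi$ are bounded by $2$ and equal $1+o(1)$ in $L^4$.

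Let $P(m)=\int_m^1\sigma_0$. The equations $\operatorname{div}\sigma=\operatorname{div}\hat\sigma=0$ read
\begin{equation}\label{ode}
s\sigma_1=(1-\gamma)P,\qquad (s\hat\sigma_1)'=\gamma\hat\sigma_0 .
\end{equation}
Averaging about the axis and integrating by parts, we get
\begin{equation}\label{ibp}
\int_{S^2}\sigma\cdot\nabla_\omega\phi=(1-\gamma)\int_{S^2}\sigma_0\phi\qquad\text{if }\phi\in W^{1,p}(S^2),\ \phi(-\e_3)=0 .
\end{equation}
In particular $\int|\xi^0|^p=\int\sigma_0U\le C\eps$.

For $\xi\in\R^2$, define
\[
F(\xi)=|\xi|^\eps\xi_0,\qquad b_0=\gamma aU+(1-\gamma)\psi=U(1+O(\eps)),\qquad \ell(\xi)=a|\xi|^p-b_0F(\xi).
\]
Since $\nabla\psi=a\xi^0-(b_0,0)$ and $\mathsf A\xi^0=(p-1)\sigma$, we have
\[
(\ell_0,\ell_1):=\nabla_\xi\ell(\xi^0)=pa\sigma-\mathsf A(b_0,0)=a\sigma+\hat\sigma .
\]
By \eqref{asy} and $U|\xi^0|^\eps=\sigma_0/\gamma$, the functions $\ell_0$ and $\hat\sigma_0$ are smooth on $[0,1]$, and
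\begin{equation}\label{j}
\ell_1=(2+2m+o(1))\sigma_1,\qquad j:=a'P-\ell_0=1+o(1).
\end{equation}
Set $I_0=\int\psi\sigma_0=\int(a\sigma_0-a'P)U$ and
\begin{equation}\label{c0}
c_0=\int jU+pI_0=\int\big((p-1)\psi\sigma_0-\hat\sigma_0U\big)=1+o(1).
\end{equation}

\begin{lemma}\label{null}
We have $\int\ell(\xi^0)=0$. If $h$ is absolutely continuous on $[0,1]$ and $h(0)=0$, then
\[
\int(\gamma\ell_0h+\ell_1sh')=\int\sigma_0\big(ah-(1-\gamma)V(a'h)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{ode}, $\ell(\xi^0)=\sigma\cdot\nabla\psi=(1-\gamma)(P\psi)'$. Since $\int\sigma_0V(a'h)=\int a'Ph$, the two sides of the second identity differ by $\int\big((1-\gamma)aPh+s\hat\sigma_1h\big)'=0$.
\end{proof}

\section{A monotonicity formula}

\subsection{Rearrangement and excess}

Let $u\in\mathcal A(R,A)$. For $t<\log R$ and $\omega\in S^2$, put $v(t,\omega)=u_{e^t}(\omega)$ and $\hat f(t,\omega)=f_{e^t}(\omega)$. Let $g(t,\cdot)$ be the nondecreasing rearrangement of $v(t,\cdot)$ on $[0,1]$. Ranking the points of $S^2$ by the value of $v$, with ties broken by $\omega_3$, gives a measure-preserving map $\mu(t,\cdot):S^2\to[0,1]$ with $v=g(t,\mu)$. Unless stated otherwise, functions of $m$ are regarded as functions on $S^2$ through $m=\mu$. We write $\langle\cdot\rangle$ for the conditional expectation given $\mu$.

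Rearrangement is a contraction in $L^p$, so $t\mapsto g(t,\cdot)$ is locally of class $W^{1,p}$ with values in $L^p$. For a.e.\ $t$, the function $g(t,\cdot)$ is absolutely continuous, and
\begin{equation}\label{rearr}
g(t,0)=0,\qquad \langle v_t\rangle=g_t,\qquad \langle|\nabla_\omega v|\rangle\ge sg'.
\end{equation}
Indeed, $g(t,\cdot)$ is continuous and vanishes at $0$, because $v(t,\cdot)$ is continuous and has a zero. For $E=\{\mu(t,\cdot)<m\}$ we have $\int_Ev(t',\cdot)\ge\int_0^mg(t',\cdot)$, with equality at $t'=t$; differentiation gives the second formula (compare \cite{MR}). The coarea formula and the isoperimetric inequality give $\int_{\{m_1<\mu<m_2\}}|\nabla_\omega v|\ge\int_{m_1}^{m_2}s\,dg$, which proves the rest.

At times when $v\not\equiv0$, we define, with a dot for $d/dt$,
\begin{gather*}
K=\frac{\int jg}{\int jU},\qquad \kappa=\frac{\dot K}K,\qquad h=\frac gK-U,\qquad w=\frac{g_t}K,\\
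\xi=\frac1K\big(v_t+\gamma v,\ |\nabla_\omega v|\big),\qquad d=\xi-\xi^0,\qquad \vartheta=\langle\xi_1\rangle-\frac{sg'}K\ge0 .
\end{gather*}
Thus $K$ is the amplitude of $u$ at scale $e^t$, and $h$ is the deviation of its profile from $U$. We have
\begin{equation}\label{rel}
\int jh=0,\qquad \int jw=\kappa\int jU,\qquad \langle d_0\rangle=w+\gamma h,\qquad \langle d_1\rangle=sh'+\vartheta .
\end{equation}
The \emph{excess} is
\[
X(t)=\int\B(\xi,\xi^0)+p\int\sigma_1\vartheta,\qquad \chi=\sqrt X .
\]
By \eqref{ode}, it can also be written as
\begin{equation}\label{X}
X=\int|\xi|^p+(p-1)\int\sigma_0U-p\int\sigma_0(\mu)\Big(\xi_0+(1-\gamma)\frac vK\Big).
\end{equation}
In particular $\big|X-\|\xi\|_p^p\big|\le C\eps(1+\|\xi\|_p)$.

\begin{lemma}\label{basic}
For a.e.\ $t$,
\[
\|w\|_2^2+\|sh'\|_2^2\le(1+o(1))X,\qquad \|d\|_2+\|h\|_4+|\kappa|\le C\chi,\qquad \Big|\int h\Big|+\Big|\kappa-\int w\Big|\le o(1)\chi .
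\]
\end{lemma}

\begin{proof}
By \eqref{asy}, $|\xi^0|^\eps\ge1-o(1)$. Hence $\B(\xi,\xi^0)\ge(1-o(1))|d|^2$ and $p\sigma_1\ge(2-o(1))\xi^0_1$. Since $sh'\ge-\xi_1^0$, we have $(sh')^2\le\langle d_1\rangle^2+2\xi^0_1\vartheta$. Therefore $\|w+\gamma h\|_2^2+\|sh'\|_2^2\le(1+o(1))X$. The Poincar\'e and Sobolev inequalities for zonal functions on $S^2$ read
\begin{equation}\label{PS}
\Big\|h-\int h\Big\|_2\le\frac1{\sqrt2}\|sh'\|_2,\qquad \Big\|h-\int h\Big\|_4\le C\|sh'\|_2 .
\end{equation}
The claims now follow from \eqref{j} and \eqref{rel}.
\end{proof}

The excess also controls $u$ before rearrangement. For a unit vector $\e$ put $m_\e=(1+\omega\cdot\e)/2$ and $\Delta=U(\mu)-U(m_\e)$. For a function $z$ of $m$ put $[z]=\sup|z'|/U'$. Then
\begin{equation}\label{swap}
|z_1(\mu)-z_1(m_\e)|\le[z_1]|\Delta|,\qquad
\Big|\int\big(z_1(\mu)-z_1(m_\e)\big)z_2(\mu)\Big|\le[z_1][z_2]\,\|\Delta\|_2^2 .
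\end{equation}
To see the second bound, subtract $\int_{S^2}\int_{m_\e}^\mu z_1'z_2\,dm$, which vanishes because $\mu$ and $m_\e$ have the same distribution. By \eqref{asy}, $[\sigma_0]\le C\eps^2$, $[\psi]\le4$ and $[\hat\sigma_0]\le M$.

\begin{lemma}\label{align}
For a.e.\ $t$ and every zero $-\e$ of $v(t,\cdot)$, the functions $\phi=v/K-U_\e$ and $G=K^{-1}\nabla u_{e^t}$ satisfy
\[
\int_{S^2}\B(G,\nabla U_\e)\le2X,\qquad \|\phi\|_4+\|\Delta\|_4\le C\chi .
\]
In particular, $\|U_\e-U_{\e'}\|_4\le C\chi$ for any two zeros $-\e$ and $-\e'$.
\end{lemma}

\begin{proof}
Call the first integral $X_\e$. By \eqref{ibp}, it is given by \eqref{X} with $\sigma_0(m_\e)$ in place of $\sigma_0(\mu)$. So \eqref{swap} yields
\[
X_\e-X=p\int\big(\sigma_0(\mu)-\sigma_0(m_\e)\big)\big(U(\mu)+d_0+(1-\gamma)h(\mu)\big)\le C\eps^2\big(\|\Delta\|_2^2+X\big).
\]
Now $\Delta=\phi-h(\mu)$, $\int\phi=\int h$ and $\|\nabla_\omega\phi\|_2^2\le CX_\e$. Hence $\|\phi\|_4^2+\|\Delta\|_4^2\le C(X_\e+X)$, and the term $C\eps^2X_\e$ can be absorbed.
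\end{proof}

\subsection{The formula}

Our test function is
\[
\eta=v+\int_0^1a'(m)\big(v-g(t,m)\big)_+\,dm .
\]
It belongs to $W^{1,p}_{loc}$ in $(t,\omega)$, and $0\le\eta\le4v$. The gradient of $v-g(\cdot,m)$ vanishes a.e.\ where $v=g(\cdot,m)$. When differentiating, we may therefore replace the set $\{v>g(t,m)\}$ by $\{\mu>m\}$. This gives
\begin{equation}\label{eta}
\eta=ag-V(a'g)=K\big(\psi+ah-V(a'h)\big),\qquad \nabla_\omega\eta=a\nabla_\omega v,\qquad \eta_t=av_t-V(a'g_t).
\end{equation}
Write $F=F(\xi)$. For a constant $k>3$, define
\[
I=\frac1K\int\eta F-I_0,\qquad \Psi=K^k\Big(\frac{c_0}k+I+\frac12\int ah^2\Big).
\]
Insert $\varphi=|x|^{\gamma-1}\zeta(t)\eta$ in \eqref{eq}, where $\zeta$ is smooth with compact support. In the sense of distributions,
\begin{align}
\frac d{dt}\big(K^p(I+I_0)\big)+\int\hat f\eta
&=K^{p-1}\int F\big(\eta_t-(1-\gamma)\eta\big)+K^p\int a|\xi|^\eps\xi_1^2\notag\\
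&=K^p\int\big(\ell(\xi)-bF\big),\label{id}
\end{align}
where
\begin{equation}\label{b}
b=ah+V\big(a'(w-(1-\gamma)h)\big),\qquad\text{that is,}\qquad b_0+b=\frac\eta K+V\big(a'\langle\xi_0\rangle\big).
\end{equation}
We always use the locally absolutely continuous representatives of $I$ and $\Psi$.

\begin{prop}\label{mono}
There is an absolute constant $k$ such that the following holds for small $\eps$. At a.e.\ $t$ at which
\begin{equation}\label{small}
\|h\|_4+|I|\le\frac1{2k},
\end{equation}
we have
\[
\dot\Psi\ge\frac1{20}K^kX-4K^{k-p}\int|\hat f|v .
\]
If moreover $X\le1$, then $\|F-\sigma_0\|_{4/3}+|I|\le C\chi$.
\end{prop}

\begin{proof}
Since $h_t=w-\kappa(U+h)$, identity \eqref{id} gives $\dot\Psi=K^kS-K^{k-p}\int\hat f\eta$, where
\begin{gather*}
S=\int\big(\ell(\xi)-bF\big)+\kappa\int jU+\int ahw+\kappa\Lambda,\\
\Lambda=(k-p)I+\frac k2\int ah^2-\int ah(U+h).
\end{gather*}
We must show that $S\ge X/20$. We choose a large absolute constant $R_0$ first, then $k$, and then $\eps$.

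\emph{Case 1: $\|\xi\|_p\ge R_0$.} By \eqref{small}, $|\Lambda|+\|\eta/K\|_4\le C$ and $|\kappa|+\|w\|_2\le C\|\xi\|_p$, with $C$ independent of $k$. So \eqref{b} gives
\[
S\ge\int a|\xi|^p-\int F\,V\big(a'\langle\xi_0\rangle\big)-C\|\xi\|_p^{p-1}.
\]
By H\"older's inequality, applied twice, the middle integral is at most $\int a|\xi|^p$ times
\[
\Big(\int a^{1-p}\big(V(|a'|^{p'}a^{1-p'})\big)^{p-1}\Big)^{1/p}=\frac{\log3}{\sqrt2}+o(1)<\frac45 .
\]
If $R_0$ is large, it follows that $S\ge\frac1{10}\|\xi\|_p^p\ge X/20$. Also $X>1$ in this case.

\emph{Case 2: $\|\xi\|_p\le R_0$.} Lemma~\ref{A1} states that
\[
\ell(\xi)\ge\ell(\xi^0)+\ell_0d_0+\ell_1d_1+\tfrac13\B(\xi,\xi^0).
\]
We integrate this, subtract $\int b\sigma_0$, and use \eqref{rel}. By Lemma~\ref{null}, the constant term and the terms linear in $h$ vanish. The terms linear in $w$ add up to $-\int jw=-\kappa\int jU$. Since $\ell_1\ge\frac p3\sigma_1$, we obtain
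\begin{equation}\label{S}
S\ge\frac13X-\int b\,(F-\sigma_0)+\int ahw+\kappa\Lambda .
\end{equation}

Lemma~\ref{A2} and H\"older's inequality give
\begin{equation}\label{F}
\|F-\sigma_0-d_0\|_{4/3}\le o(1)\chi .
\end{equation}
Moreover $\|b\|_4\le C\chi$, $a'=2+o(1)$ and $2\int w\,Vw=(\int w)^2$. With Lemma~\ref{basic}, this shows that
\[
\int b\,(F-\sigma_0)=\int bw+o(1)X=\int ahw+\kappa^2-2\int w\,Vh+o(1)X .
\]
The function $V(h-\int h)$ vanishes at $0$ and $1$. By Wirtinger's inequality and \eqref{PS},
\[
2\Big|\int w\,Vh\Big|\le\frac2{\pi\sqrt2}\|w\|_2\|sh'\|_2+o(1)X\le\Big(\frac1{\pi\sqrt2}+o(1)\Big)X .
\]

Next, \eqref{eta} gives
\begin{equation}\label{I}
I=\int\psi(F-\sigma_0)+\int(a\sigma_0-a'P)h+\int\big(ah-V(a'h)\big)(F-\sigma_0).
\end{equation}
By \eqref{F} and \eqref{small}, $|I-\kappa|\le(C/k+o(1))\chi$. Hence $|\Lambda-(k-p)\kappa|\le C\chi$, with $C$ independent of $k$, once $\eps$ is small in terms of $k$. As $\frac13-\frac1{\pi\sqrt2}>\frac1{10}$, inequality \eqref{S} becomes
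\[
S\ge\frac1{10}X+(k-p-1)\kappa^2-C|\kappa|\chi .
\]
This is at least $X/20$ for large $k$. The last assertion follows from \eqref{F} and the bound on $I-\kappa$.
\end{proof}

\section{Decay of the $p$-energy}

In this section $u\in\mathcal A(R,A)$, $H(t)=\int_{S^2}v^p$ and $D(t)=\D_u(0,e^t)$. Caccioppoli's inequality, and \eqref{poinc} together with the trace theorem, give
\begin{equation}\label{cacc}
D(t)\le C\max_{[t,t+1]}H+C(Ae^{\nu t})^{p'},\qquad H(t)\le MD(t).
\end{equation}
The next result removes hypothesis \eqref{small}.

\begin{prop}\label{pers}
There is $M_0=M_0(p,q)$ with the following property. Suppose that $t_0<T\le\log R-2$ and that
\[
H\le(1+\eps)H(t_0)\ \text{ on }[t_0,T+2],\qquad H(t_0)>M_0(Ae^{\nu T})^{p'}.
\]
Then on $[t_0,T]$ we have \eqref{small}, $H\ge H(t_0)/2$ and $C^{-1}\le K^p/H(t_0)\le C$. Moreover $\int_{t_0}^TX\le C$.
\end{prop}

\begin{proof}
By homogeneity we may assume $H(t_0)=1$. Let $t\in[t_0,T+1]$ and $r=e^t$. By \eqref{cacc} and Sobolev's inequality, $D(t)+\|u_r\|_{L^6(B_1)}\le C$. Hence
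\begin{equation}\label{ferr}
\int_{B_1}|f_r|u_r\le CAe^{\nu t}.
\end{equation}
If $M_0$ is large, this quantity and $\int_{t_0}^T\int|\hat f|v$ are at most $\eps$.

At Lebesgue points of the radial flux, viewed as a function of $t$ with values in $L^{p'}(S^2)$, equation \eqref{eq} gives
\begin{equation}\label{flux}
\int_{S^2}\Phi(u_r)|\nabla u_r|^\eps\nabla u_r\cdot\omega=\frac1{4\pi}\int_{B_1}\big(\Phi'(u_r)|\nabla u_r|^p-f_r\Phi(u_r)\big)
\end{equation}
for every Lipschitz $\Phi$ with $\Phi(0)=0$. For fixed $t$, the function $\eta$ has the form $\Phi(v)$ with $0\le\Phi'\le4$. So $K^p|I+I_0|\le4(D+\eps)$. The trace inequality gives $\|v-\int v\|_4\le CD^{1/p}$. Consequently, if $H\ge1/2$ and $D$ is below a small absolute constant, then
\begin{equation}\label{near}
|K-H^{1/p}|+\|h\|_4+|I|\le CD^{1/p}+o(1).
\end{equation}

Next, $\dot H=p\int v^{p-1}\nabla u_r\cdot\omega-\eps H$. We compare this with \eqref{flux} for $\Phi(v)=v$, using
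\[
v|\nabla u_r|\,\big|v^\eps-|\nabla u_r|^\eps\big|\le C\eps(1+v^{3/2})(1+|\nabla u_r|^{3/2}).
\]
The integral of the right side over $S^2$ and a unit time interval is at most $C\eps$. Thus
\begin{equation}\label{H}
H(t')-H(t)\ge\int_t^{t'}D-C\eps\qquad\text{for }t_0\le t\le t'\le\min(t+1,T+1).
\end{equation}
Since $e^tD(t)$ is nondecreasing, it follows that
\begin{equation}\label{DH}
D(t)\le e\,\big(H(t+1)-H(t)\big)+C\eps\qquad\text{on }[t_0,T].
\end{equation}
By \eqref{near} and \eqref{DH}, there is an absolute $\theta\in(0,1/2)$ such that \eqref{small} and $1/2\le K\le2$ hold at every $t\in[t_0,T]$ with $H(t)\ge1-\theta$. If in addition $D(t)\le C\eps$, then $k\Psi(t)=H(t)^{k/2}+o(1)$. In particular $k\Psi(t_0)=1+o(1)$.

Suppose that $H$ reaches the value $1-\theta$ for the first time at some $t_1\in(t_0,T]$. By \eqref{H}, $t_2=t_1-1>t_0$ and $1-\theta\le H(t_2)\le1-\theta+C\eps$. By \eqref{DH}, $D(t_2)\le C\eps$. Hence $k\Psi(t_2)=(1-\theta)^{k/2}+o(1)$. But Proposition~\ref{mono} gives $\Psi(t_2)\ge\Psi(t_0)-C\eps$, a contradiction for small $\eps$.

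So $H>1-\theta$ on $[t_0,T]$. Integrating Proposition~\ref{mono} over this interval bounds $\int X$.
\end{proof}

\begin{cor}\label{upper}
For $r\le R$ we have $\D_u(0,r)\le M\big(\D_u(0,R)+(AR^\nu)^{p'}\big)$.
\end{cor}

\begin{proof}
Rescale to $R=1$. Given $t<0$, let $t_0$ maximize $H$ on $[t,0]$. Either $t_0\ge-2$, or $H(t_0)\le M_0A^{p'}$, or Proposition~\ref{pers} gives $H(t_0)\le2H(-2)$. In each case \eqref{cacc} yields $H(t)\le M(D(0)+A^{p'})$. Now use \eqref{cacc} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{beur}]
Corollary~\ref{upper} applied to $|u|$ gives the energy bound. Since $|u|$ is $p$-subharmonic in $B_1$, the local maximum principle and \eqref{poinc} give the pointwise bound.
\end{proof}

\begin{cor}\label{decay}
Suppose that for a.e.\ $r<R$ the function $u$ has two zeros on $\partial B_r$ at distance at least $r/2$. Then $\D_u(0,r)\le M(r/R)^\alpha\big(\D_u(0,R)+(AR^\nu)^{p'}\big)$ for $r\le R$.
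\end{cor}

\begin{proof}
By Lemma~\ref{align}, $X\ge1/M$ at a.e.\ time at which it is defined. Let $N(t)=\sup_{(-\infty,t]}H$, which is controlled by Corollary~\ref{upper}. If $L=L(p)$ is large, then
\[
N(t-L)\le\max\big\{N(t)/(1+\eps),\ M_0(Ae^{\nu t})^{p'}\big\}.
\]
Otherwise Proposition~\ref{pers} would apply with some $t_0\le t-L$ and $T=t-2$, and would give $(L-2)/M\le C$. Iterate this inequality and use \eqref{cacc}.
\end{proof}

\begin{cor}\label{blow}
Suppose that $\limsup_{r\to0}\D_u(0,r)>0$. Then $K$ and $\Psi$ have positive limits $K_*$ and $\Psi_*=c_0K_*^k/k$ as $t\to-\infty$. For $t$ near $-\infty$, \eqref{small} holds and, with $M$ depending on $u$,
\begin{equation}\label{Z}
Z(t):=\int_{-\infty}^tX\le M\big(\Psi(t)-\Psi_*+Me^{\nu t}\big).
\end{equation}
Every sequence $r_i\to0$ has a subsequence along which $u_{r_i}\to K_*U_\e$ strongly in $W^{1,p}_{loc}(\R^3)$, for some $\e$.
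\end{cor}

\begin{proof}
The number $H_*=\limsup_{t\to-\infty}H$ is positive by \eqref{cacc} and finite by Corollary~\ref{upper}. Apply Proposition~\ref{pers} with $T$ very negative and with $t_0\to-\infty$ chosen so that $H(t_0)\to H_*$. Then \eqref{small} holds on $(-\infty,T]$, and $K$ is bounded above and below there. By Proposition~\ref{mono} and \eqref{ferr}, $\Psi$ has a limit and \eqref{Z} holds.

On time intervals of fixed length tending to $-\infty$, we have $\int X\to0$. Since $|\kappa|+\|v_t\|_2\le M\chi$, the oscillations of $K$, and of $v$ in $L^2(S^2)$, tend to zero on them. At times with $X\le1$ we have $|k\Psi K^{-k}-c_0|\le C\chi$, so $K$ converges.

Choose any zeros $-\e(t)$ of $v(t,\cdot)$. By Lemma~\ref{align}, along a subsequence $\e(\log r_i+\cdot)$ converges locally in measure to a constant $\e$. The same lemma then gives strong convergence on annuli. Near the origin, $\int_{B_r}|\nabla u_{r_i}|^p\le Mr$ by Corollary~\ref{upper}.
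\end{proof}

\section{Finiteness of the set of endpoints}

From now on $\Sigma$ is a solution to Problem~\ref{P} with more than one point, $u=|u_\Sigma|$ and $\D=\D_u$. We call $x\in\Sigma$ \emph{critical} if $\limsup_{r\to0}\D(x,r)>0$. We call it a \emph{noncut point} if $\Sigma\setminus\{x\}$ is connected. Two topological facts will be used.
\begin{itemize}
\item In a continuum $\Sigma$ of finite length, every noncut point has connected, relatively open neighborhoods $O$ of arbitrarily small diameter such that $\Sigma\setminus O$ is connected \cite[Lemma 5.3]{PS}.
\item A continuum with finitely many noncut points is a finite tree \cite[Theorem 9.28]{Nad}.
\end{itemize}
Also, $|\nabla U|^p$ is homogeneous of degree $-2$ and integrable on $S^2$. Therefore
\begin{equation}\label{off}
\sup_{z\in S^2}\D_U(z,r)\to0\qquad\text{as }r\to0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
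Let $x$ be a noncut point. Apply Lemma~\ref{loc} with $\Sigma'=\Sigma\setminus O$ and $r=\operatorname{diam}O\le\Ho(O)$. This gives $\limsup_{r\to0}\D(x,r)\ge1/M$, so $x$ is critical. By Corollary~\ref{upper}, there are $c_1,r_1>0$, independent of $x$, such that
\[
\D(x,r)\ge c_1\qquad\text{for all }r\le r_1 .
\]
Suppose that a sequence of noncut points $x_i\ne x_0$ converges to $x_0$. We may assume $x_0=0$. Put $r_i=|x_i|$. Then $\D(0,2r_i)\ge c_1/2$ for large $i$, so $0$ is critical. Along a subsequence, $x_i/r_i\to z\in S^2$ and $u_{r_i}\to K_*U_\e$ strongly. Hence $K_*^p\,\D_{U_\e}(z,r)\ge c_1$ for every $r>0$, which contradicts \eqref{off}.

Since $\Sigma$ is compact, it has finitely many noncut points. It is therefore a finite tree.
\end{proof}

\section{Proof of full regularity}

\subsection{Straightening near a critical point}

Let $0\in\Sigma\cap\Omega$ be critical. We use the notation of Sections 3 and 4 for $u=|u_\Sigma|$. The complement of a half-line is connected, so each blow-up limit of $u_\Sigma$ has the form $\pm K_*U_\e$. The sign is always the same, because $\int_{S^2}(u_\Sigma)_r$ is continuous in $r$. After replacing $f$ by $-f$ if necessary, we may assume that it is positive. Then $u_\Sigma^-$ vanishes on more than half of every small sphere, and Corollary~\ref{decay} gives
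\begin{equation}\label{neg}
\D_{u_\Sigma^-}(0,r)\le Mr^\alpha .
\end{equation}
For a sufficiently small $\alpha>0$, put
\[
\Rm(t)=\int_{-\infty}^{t+1}e^{t'-t}X(t')\,dt'+e^{\alpha t}.
\]
This tends to $0$ as $t\to-\infty$. In this section, $O(\cdot)$ stands for a bound with a constant $M$.

\begin{lemma}\label{straight}
For every small $r=e^t$ there is $\varrho\in(r,2r)$ such that $X(\log\varrho)\le M\Rm(t)$ and the following holds. If $y\in\Sigma\cap\partial B_\varrho$ and $\Sigma'\in\mathcal K(\Omega)$ contains $[0,y]\cup(\Sigma\setminus B_\varrho)$, then
\[
\Ho(\Sigma)-\Ho(\Sigma')\le Mr\,\Rm(t).
\]
\end{lemma}

\begin{proof}
By Chebyshev's inequality and \eqref{neg}, we can choose $\varrho$ outside all the exceptional null sets, with $X(\log\varrho)\le M\Rm(t)\le1$ and $\int_{S^2}|\nabla(u^-_\Sigma)_\varrho|^p\le Me^{2\alpha t}$. Rescale $B_\varrho$ to $B_1$. Let $\e=-y$ and $W=KU_\e$, where $K$, like $X$, $h$ and $F$, is evaluated at $\log\varrho$. On $\partial B_1$ put
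\[
\Theta=\sigma_\Sigma\cdot\omega-K^{p-1}\sigma_0(m_\e).
\]
In $L^{4/3}$ we have $\Theta=K^{p-1}(F-\sigma_0(m_\e))+O(e^{\alpha t})$. By Proposition~\ref{mono} and \eqref{swap}, $\|F-\sigma_0(m_\e)\|_{4/3}\le C\chi$.

Let $u'=u_{\Sigma'}$. We integrate by parts against $\sigma_\Sigma$ outside $B_1$, and against $|\nabla W|^\eps\nabla W$ inside $B_1$. This is allowed because $u'$ vanishes on $\Sigma\setminus B_1$ and on $[0,y]$. With Young's inequality outside $B_1$, we get
\begin{equation}\label{comp}
\Co(\Sigma')-\Co(\Sigma)\le\frac1{p'}\int_{B_1}\big(|\nabla W|^p-|\nabla u|^p\big)+4\pi\int_{S^2}\Theta u'+\int_{B_1}f_\varrho u'-\frac1p\int_{B_1}\B(\nabla u',\nabla W).
\end{equation}
The last integral controls $\|u'-W\|_{H^1(B_1)}^2$. For the gradient, this holds because $|\nabla W|\ge1/M$ in $B_1$. For the mean with weight $\sigma_0$, apply \eqref{ibp} and the Cauchy--Schwarz inequality on the spheres of radius between $1/2$ and $1$.

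We may therefore replace $u'$ by $W$ in \eqref{comp}, at the cost of $O(X+e^{\alpha t})$. By \eqref{flux}, Lemma~\ref{align} and \eqref{swap},
\[
K^p\int FU_\e=K^{p-1}\int Fv-K^p\int F\phi=D-K^p\int_0^1\sigma_0h+O(X+e^{\nu t}).
\]
Since $\frac1{4\pi}\int_{B_1}|\nabla U|^p=\int\sigma_0U$, we obtain
\[
\Co(\Sigma')-\Co(\Sigma)\le\frac{4\pi}pQ(\log\varrho)+M\Rm(t),\qquad Q:=D-K^p\int_0^1\sigma_0(U+ph).
\]

It remains to bound $Q$. By \eqref{X}, $\dot D+D=K^p\int|\xi|^p=K^p\big(X+\int\sigma_0(U+pw+ph)\big)$. Therefore
\[
\dot Q+Q=K^p\Big(X-p(p-1)\kappa\int\sigma_0h\Big)\le MX .
\]
As $Q$ is bounded near $-\infty$, it follows that $Q(\log\varrho)\le M\Rm(t)$. We conclude by minimality.
\end{proof}

\subsection{Cut points}

Suppose that an arc of $\Sigma$ has small length $\delta$, has ends $y,y'$, and has no branch point in its interior. If $\overline B_\delta(y)\subset\Omega$, we can replace the arc by its chord. Lemma~\ref{loc} then gives
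\begin{equation}\label{chord}
\delta-|y-y'|\le M\delta\big(\D(y,2\delta)+\delta^\nu\big).
\end{equation}
The mean square oscillation of the unit tangent on such an arc is $1-|y-y'|^2/\delta^2$. By Campanato's criterion, an arc is therefore $C^{1,\alpha/2}$ up to its ends if all its short subarcs satisfy
\begin{equation}\label{camp}
\delta-|y-y'|\le M\delta^{1+\alpha}.
\end{equation}

\begin{lemma}\label{epsdec}
There is $\delta_0>0$ with the following property. Let $y\in\Sigma$, and suppose that $B_r(y)\subset\Omega$ contains at most one branch point. Suppose that $y$ is joined to $\partial B_r(y)$ by two arcs of $\Sigma$ meeting only at $y$. If $r+\D(y,r)\le\delta_0$, then $\D(y,\varrho)\le M(\varrho/r)^\alpha$ for $\varrho\le r$.
\end{lemma}

\begin{proof}
For $\varrho<r/2$, stop the two arcs at their first points $y_1,y_2$ on $\partial B_\varrho(y)$. One of them has no branch point in its interior. Remove this interior and add the segment $[y_1,y_2]$. Lemma~\ref{loc} and Corollary~\ref{upper} give
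\[
\varrho-|y_1-y_2|\le M\varrho(\delta_0+\delta_0^\nu)\le\varrho/2
\]
if $\delta_0$ is small. So Corollary~\ref{decay} applies in $B_{r/2}(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii) at cut points]
Let $0\in\Sigma\cap\Omega$ be a cut point. Suppose first that it is critical. Take $\varrho$ from Lemma~\ref{straight}, and stop two arcs issuing from $0$ at their first points $y_1,y_2$ on $\partial B_\varrho$. By Lemma~\ref{align}, $|y_1-y_2|/\varrho\to0$ as $r\to0$. Replacing the two arcs by $[0,y_1]\cup[y_1,y_2]$ saves length at least $\varrho/2$. This contradicts Lemma~\ref{straight}.

Hence $\D(0,r)\to0$. Lemma~\ref{epsdec} now applies, with one fixed radius, at all $y\in\Sigma$ near $0$. So $\D(y,\varrho)\le M\varrho^\alpha$, and \eqref{chord} gives \eqref{camp}. Each arc issuing from $0$ is thus $C^{1,\alpha}$ up to $0$. If there are only two, the same argument applies to their union.

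Suppose that two of the unit tangents at $0$ form an angle smaller than $120^\circ$. Replace the initial pieces of length $\delta$ of these two arcs by the Steiner tree of their three ends. This saves a fixed multiple of $\delta$, contrary to Lemma~\ref{loc}. So the tangents $T_1,\dots,T_n$ satisfy
\[
0\le|T_1+\dots+T_n|^2\le n-\tfrac12n(n-1).
\]
Thus $n\le3$, and for $n=3$ all the angles are $120^\circ$.
\end{proof}

\subsection{Endpoints}

Let $0\in\Omega$ be an endpoint of $\Sigma$. It is critical by Section 5. For a zero $-\e$ of $v(t,\cdot)$, and with $G$ as in Lemma~\ref{align}, consider the $J$-integral
\[
J=\int_{S^2}\Big(F\,G\cdot\e-\frac1p|G|^p\,\omega\cdot\e\Big).
\]
Let $J_0$ be its value for $G=\nabla U_\e$.

\begin{lemma}\label{J}
We have $J_0=\beta c_0/p^2>0$. For a.e.\ $t$ near $-\infty$,
\[
K^pJ=J_0\,(k\Psi/c_0)^{p/k}+O(X).
\]
\end{lemma}

\begin{proof}
We may assume $X\le1$, since otherwise both sides are $O(X)$. We may also assume $\e=\e_3$. In the next formula, the quantities attached to $U$ are evaluated at $m_\e$. Expanding around $\nabla U$ and using Lemma~\ref{align} for the remainder, we find
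\[
J=J_0+\frac\beta p\int\psi\,(F-\sigma_0)+\int T\cdot\nabla_\omega\phi+O(X),\qquad T=\sigma_0\e_3-\omega_3\sigma .
\]
The field $T$ is tangential, with $T_1=2s\sigma_0-(2m-1)\sigma_1$. By \eqref{ode},
\[
(sT_1)'=2s^2\sigma_0'-(1+\gamma)(2m-1)\sigma_0-2s\sigma_1=\omega\cdot\partial_3\sigma=\frac\beta p\hat\sigma_0 .
\]
Since $\phi(-\e_3)=0$, integration by parts gives $J=J_0+\frac\beta p\mathcal L(m_\e)+O(X)$. Here, for a measure-preserving map $\tilde m:S^2\to[0,1]$,
\[
\mathcal L(\tilde m)=\int_{S^2}\Big(\psi(\tilde m)\big(F-\sigma_0(\tilde m)\big)-\hat\sigma_0(\tilde m)\Big(\frac vK-U(\tilde m)\Big)\Big).
\]
The same linearization applies to multiples of $U$. As $J$ is homogeneous of degree $p$, it gives $pJ_0=\beta c_0/p$ by \eqref{c0}.

On the other hand, $a\sigma_0-a'P=-j-\hat\sigma_0$ and $\int jh=0$. So \eqref{I} says that $I=\mathcal L(\mu)+O(X)$. Finally, write $F=\sigma_0(\mu)+(F-\sigma_0(\mu))$ and $v/K=U(\mu)+h(\mu)$. Then \eqref{swap} and Lemma~\ref{align} give $\mathcal L(\mu)-\mathcal L(m_\e)=O(X)$. Thus
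\[
J=J_0(1+pI/c_0)+O(X),\qquad\text{while}\qquad k\Psi/c_0=K^k\big(1+kI/c_0+O(X)\big).
\]
The claim follows from \eqref{small} and $I^2\le CX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii) at endpoints, and of (iii)]
Let $\Gamma(l)$ be the arclength parametrization of the edge that starts at $0$.

\emph{Step 1: length.} Apply Lemma~\ref{straight} with $r=l$, replacing the edge up to its first point on $\partial B_\varrho$ by a segment. Since $l-|\Gamma(l)|$ is nondecreasing, we get
\begin{equation}\label{len}
l-|\Gamma(l)|\le Ml\,\Rm(\log l)
\end{equation}
for small $l$. Consequently, for small $r=e^t$,
\begin{equation}\label{ann}
\Ho\big(\Sigma\cap(B_{2r}\setminus B_r)\big)\le r\big(1+M\Rm(t+2)\big).
\end{equation}

\emph{Step 2: moving the endpoint.} Rescale $B_r$ to $B_1$. For $1<\varrho<2$, let $-\varrho\,\e(\varrho)$ be the first point of the edge on $\partial B_\varrho$. Put
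\[
Y(x)=\int_{(1,2)\cap(|x|,\infty)}\e(\varrho)\,d\varrho,\qquad \Phi=\mathrm{id}+\delta Y,\qquad \Sigma'=\Phi(\Sigma),
\]
with $|\delta|$ small. The map $\Phi$ is bi-Lipschitz and equals the identity outside $B_2$.

On the set of first hitting times we have $-\e(|\Gamma|)\cdot\frac{d\Gamma}{dl}=\frac{d|\Gamma|}{dl}\in[0,1]$, and the integral of $\frac{d|\Gamma|}{dl}$ over this set is $1$. By \eqref{ann}, the first variation of length is therefore $1+O(\Rm(t+2))$. Hence
\[
\Ho(\Sigma')\le\Ho(\Sigma)+\delta+M|\delta|\Rm(t+2)+M\delta^2 .
\]
Let $u'=u_{\Sigma'}$ and $\sigma'=(D\Phi\,\sigma_\Sigma/\det D\Phi)\circ\Phi^{-1}$. Testing the equation of $u_\Sigma$ with $u'\circ\Phi$ gives
\[
\Co(\Sigma')=\int f_r\,(u'-u'\circ\Phi)+\int\Big(\sigma'\cdot\nabla u'-\frac1p|\nabla u'|^p\Big).
\]
By \eqref{poinc}, the first term is at most $Mr^\nu\|\nabla u'\|_{L^p(B_2)}$. By Young's inequality, the second is at most
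\[
\frac1{p'}\int|\sigma'|^{p'}-\Big(\frac1{2p}\|\nabla u'\|^p_{L^p(B_2)}-M\Big)_+ .
\]
Changing variables and expanding in $\delta$, we conclude that
\[
\Co(\Sigma')\le\frac1{p'}\int|\sigma'|^{p'}+Mr^\nu\le\Co(\Sigma)-4\pi\delta\int_1^2(K^pJ)(t+\log\varrho)\,d\varrho+M(\delta^2+r^\nu).
\]
Now use minimality with $\delta=\pm r^{\nu/2}$, together with Lemma~\ref{J}. This gives
\begin{equation}\label{grif}
\Big|4\pi J_0\int_1^2\big(k\Psi(t+\log\varrho)/c_0\big)^{p/k}d\varrho-\lambda\Big|\le M\Rm(t+2).
\end{equation}
Letting $t\to-\infty$, we find $4\pi J_0K_*^p=\lambda$.

\emph{Step 3: rate of convergence.} By \eqref{grif}, $\Psi(t')-\Psi_*\le M\Rm(t+2)$ for some $t'\in[t,t+1]$. So \eqref{Z} gives $Z(t)\le M\Rm(t+2)$. Therefore, for every $L>0$,
\[
Z(t-L)\le M\big(Z(t+3)-Z(t-L)+e^{-L}Z(t-L)+e^{\alpha t}\big),
\]
with $M$ independent of $L$. Fix $L$ with $Me^{-L}\le1/2$. Then
\[
Z(t-L)\le\frac{M}{M+1/2}\,Z(t+3)+e^{\alpha t}.
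\]
Iteration gives $Z(t)+\Rm(t)\le Me^{\alpha t}$, with a smaller $\alpha$. By \eqref{len}, $l-|\Gamma(l)|\le Ml^{1+\alpha}$.

\emph{Step 4: conclusion.} We check \eqref{camp}, with a smaller exponent, for the subarcs $\Gamma([l-\delta,l])$ with $l$ small. If $\delta\ge l^{1+\alpha/2}$, it follows from
\[
\delta-|\Gamma(l)-\Gamma(l-\delta)|\le l-|\Gamma(l)|\le Ml^{1+\alpha}.
\]
Suppose that $\delta<l^{1+\alpha/2}$. By Corollary~\ref{blow} and \eqref{off}, there is $\theta\in(0,1/2)$ such that Lemma~\ref{epsdec} applies at $y=\Gamma(l)$ with radius $\theta|y|$, for all small $l$. Then $\D(y,2\delta)\le M(\delta/l)^\alpha$, which is bounded by a positive power of $\delta$. So \eqref{chord} gives \eqref{camp}.

Thus $\Gamma$ is $C^{1,\alpha}$ up to $l=0$, which completes the proof of (ii). In the proof of Corollary~\ref{blow} we may take the zeros $-\e(t)$ on $\Sigma$, and they converge to the tangent of $\Gamma$ at $0$. The blow-up limit is therefore unique. Together with $K_*^p=\lambda/(4\pi J_0)$, this proves (iii).
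\end{proof}

\appendix
\section{Auxiliary results}

\begin{lemma}\label{A1}
For small $\eps$, all $m\in(0,1)$ and all $\xi\in\R^2$,
\[
\ell(\xi)-\ell(\xi^0)-\nabla_\xi\ell(\xi^0)\cdot(\xi-\xi^0)\ge\tfrac13\B(\xi,\xi^0).
\]
\end{lemma}

\begin{proof}
Write $\xi=|\xi^0|\zeta$ and $r=|\zeta|$, and let $\theta$ be the angle between $\zeta$ and $n$. By continuity we may assume $r>0$. Put $L=(r^\eps-1)/\eps$. The left side equals $a\B(\xi,\xi^0)-\eps b_0|\xi^0|^{p-1}E$, where
\[
E=\zeta_0L-n_0(r\cos\theta-1)\le n_0\big(1+r(L-1)\cos\theta\big)+n_1\,r|L\sin\theta| .
\]
We claim that
\[
1+r(L-1)\cos\theta\le\tfrac87|\zeta-n|^2,\qquad r|L\sin\theta|\le\big(\tfrac12+o(1)\big)|\zeta-n|^2 .
\]
The first inequality is affine in $\cos\theta$. For $\cos\theta=1$ it follows from $L\le r-1$. For $\cos\theta=-1$ it follows from $L\ge\log r$ and $-r\log r\le r+e^{-2}$, because $1+e^{-2}<8/7$.

For the second, integrate the bound $r^\eps\le(1+o(1))\cosh(\frac12\log r)$ with respect to $\log r$. This gives $|L|\le(1+o(1))|r-1|/\sqrt r$. It remains to note that
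\[
|\zeta-n|^2\ge(r-1)^2+r\sin^2\theta\ge2|r-1|\sqrt r\,|\sin\theta| .
\]

By \eqref{asy}, $\eps b_0/|\xi^0|=2\sqrt m\,(1+O(\eps))$. Also $|\xi^0|^p|\zeta-n|^2\le\B(\xi,\xi^0)$. So the left side in the lemma is at least
\[
\Big(1-\tfrac27m-\sqrt{m(1-m)}-o(1)\Big)\B(\xi,\xi^0).
\]
The minimum of $1-\frac27m-\sqrt{m(1-m)}$ on $[0,1]$ is $(12-\sqrt{53})/14>1/3$.
\end{proof}

\begin{lemma}\label{A2}
If $y,z\in\R^2$ and $|z|\ge\eps/3$, then
\[
|F(y)-F(z)-(y_0-z_0)|\le C\eps\log(1/\eps)\,(1+|y|+|z|)^{1/2}\,|y-z| .
\]
\end{lemma}

\begin{proof}
For $x\ne0$,
\[
|\nabla F(x)-(1,0)|\le\big||x|^\eps-1\big|+\eps|x|^\eps\le C\eps\big(1+\log^-|x|+|x|^{1/2}\big).
\]
The integrals $\int_0^1\log^-|1+c\theta|\,d\theta$ are bounded uniformly in $c\in\R$. Projecting onto the direction of $z$, we see that the mean of $\log^-|x|$ over the segment $[z,y]$ is at most $C+\log^-|z|\le C\log(1/\eps)$. Integration along this segment proves the lemma.
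\end{proof}

\end{document}
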